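\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}

\title[Splitting of uniform bundles on quadrics]{A short proof of the splitting theorem for uniform bundles on quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fang, Li and Li: for $n\geq 3$, uniform bundles of rank at most $2n$ on the quadrics $\Q^{2n+1}$ and $\Q^{2n+2}$ split. We expand the equation of Chern polynomials to first order at two points, and conclude from the fact that two circles meet in at most two points. A variant of the argument shows that uniform bundles of rank $2n+1$ on $\Q^{2n+2}$ split as well.
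\end{abstract}
\maketitle

\section{Introduction}
We work over $\C$, and $\Q^N$ denotes the smooth quadric of dimension $N$. Let $X$ be a projective space or a quadric, and let $E$ be a vector bundle of rank $r$ on $X$. By Grothendieck's theorem, the restriction of $E$ to a line $L\subseteq X$ has the form $\oh_L(a_1)\oplus\cdots\oplus\oh_L(a_r)$ with $a_1\geq\cdots\geq a_r$. The bundle $E$ is \emph{uniform} if all lines give the same \emph{splitting type} $(a_1,\dots,a_r)$. It \emph{splits} if it is a direct sum of line bundles, and it is \emph{unsplit} otherwise. The \emph{splitting threshold} $\mu(X)$ is the largest integer such that all uniform bundles of rank at most $\mu(X)$ split.

\medskip
The work of Van de Ven \cite{Van} and Sato \cite{Sato} gives $\mu(\mathbb{P}^n)=n-1$ for $n\geq2$. In \cite{EHS}, Elencwajg, Hirschowitz and Schneider classify the uniform bundles of rank $n$ on $\mathbb{P}^n$ by solving an equation of Chern polynomials. For $\Q^{2n+1}$ and $\Q^{2n+2}$ $(n\geq2)$, Kachi and Sato \cite[Theorem 4.1]{KS} obtain the bound $\mu\geq 2n-1$, which Mu\~noz, Occhetta and Sol\'a Conde \cite[Corollary 3.3]{MOS} recover from a criterion for Fano manifolds. Fang, Li and Li \cite[Theorem 3.11]{FLL} go one rank further.

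\medskip
\noindent\textbf{Main Theorem} (Fang--Li--Li)\textbf{.} \emph{Let $n\geq3$. On $\Q^{2n+1}$ and on $\Q^{2n+2}$, all uniform bundles of rank at most $2n$ split. Moreover, $\mu(\Q^{2n+1})=2n$.}

\medskip
The proof in \cite{FLL} quotes from \cite{FLL24} a reduction to the splitting type $(0,\dots,0,-1,\dots,-1)$, and then depends on the parity of the number of zeros. For one parity it adapts the integrality and Schubert calculus arguments of Tango \cite{Tan74,Tan76} and treats two exceptional cases separately. For the other it classifies primitive approximate solutions in the sense of \cite{EHS}, establishes primitivity by following roots along a real parameter, and finishes with two irreducibility results.

\medskip
In this article, all of this case analysis is replaced by Proposition \ref{circles}. If the theorem fails on $\Q^{2n+1}$, the equation of Chern polynomials yields a factorization $T^{2n}-a=g(T)h(T)$ with $a\neq0$. Its first-order terms show that the roots of $h$ are those of $g$ translated by $1$. As a circle meets its translate in at most two points, $2n$ is at most $4$.

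\medskip
This is the new step. The rest of the proof is built from known ideas, and we give the arguments in full. The use of morphisms to Grassmannians is classical (see \cite{Sato,EHS,MOS}), and Proposition \ref{cover} is an argument of Tango \cite{Tan74}. The reduction of the splitting type is due to \cite[Section 3]{FLL24}. We prove it directly with the second fundamental form, as in the Grauert--M\"ulich theorem \cite[Chapter II, \S2]{OSS}; see \cite{DGZ} for a recent use of the same tool on $\mathbb{P}^n$. The equation \eqref{star} is the one studied in \cite{FLL}, and its specializations at $X_1=0$ and $X_2=0$, without the first-order terms, appear in \cite[Lemma 3.8]{FLL}. Beyond textbook material, the proof quotes only the standard fact that a bundle on a quadric which is trivial on all lines is trivial.

\medskip
The sections are arranged as follows.
\begin{enumerate}
\item Section 2 contains the one fact needed about morphisms from $\Q^{2n-1}$ to Grassmannians.
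\item Section 3 proves the Main Theorem (Theorem \ref{main}).
\item Section 4 is a supplement, not used in that proof. It shows that $\mu(\Q^{2n+2})=2n+1$ for $n\geq3$, a value left undetermined in \cite{FLL,FZ}.
\end{enumerate}

Cohomology has complex coefficients, and a class in $H^{2d}$ is said to have degree $d$.

\section{Morphisms from odd-dimensional quadrics to Grassmannians}
Let $Gr(k,W)$ be the Grassmannian of $k$-dimensional subspaces of a vector space $W$, with universal subbundle $U$ and universal quotient bundle $Q$.

\begin{proposition}\label{cover}
Let $\psi:\Q^{2n-1}\to Gr(k,W)$ be a non-constant morphism, where $\dim W=k+m\leq2n$. Then $k+m=2n$, the classes $c_k(\psi^*U)$ and $c_m(\psi^*Q)$ are non-zero, and $W$ is the union of the subspaces $\psi(y)$, $y\in\Q^{2n-1}$.
\end{proposition}
\begin{proof}
We have $1\leq k,m\leq 2n-1$ and $H^\bullet(\Q^{2n-1})=\C[H]/(H^{2n})$, where $H$ is the hyperplane class. Write $c(\psi^*U)=u(H)$ and $c(\psi^*Q)=v(H)$ with polynomials $u(t)$, $v(t)$ of degrees at most $k$, $m$. Whitney's formula gives $uv\equiv1\pmod{t^{2n}}$. Since $\det U^\vee$ is ample and $\psi$ is non-constant, $c_1(\psi^*U)\neq0$. So $uv$ is not constant, and
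\[2n\leq\deg u+\deg v\leq k+m\leq 2n.\]
Equality holds throughout, which proves the first two assertions. Finally, a vector $w\in W$ defines a section of $\psi^*Q$. As $c_m(\psi^*Q)\neq0$, this section vanishes at some point $y$, that is, $w\in\psi(y)$.
\end{proof}

\section{Uniform bundles of rank at most $2n$}
Let $X=\Q^N\subset\mathbb{P}(V)$ with $N\geq5$. The lines on $X$ and their universal family give the diagram
\[
\begin{tikzcd}
\cU\arrow[r,"q"]\arrow[d,"p"']&\cM\\
X.
\end{tikzcd}
\]
Here $\cM$ parametrizes the isotropic planes $V_2\subset V$, and $\cU$ the isotropic flags $V_1\subset V_2$. The fibers of $p$ are quadrics $\Q^{N-2}$, and we identify the fibers of $q$ with the lines $L\subset X$. Let $\cV_1\subset\cV_2$ be the tautological bundles on $\cU$. The relative tangent bundle of $p$ is $T_p=\mathcal{H}om(\cV_2/\cV_1,\cV_2^\perp/\cV_2)$. On $L$, the subspace $V_2$ is constant and $\cV_2/\cV_1$ is $\oh_L(1)$, so
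\begin{equation}\label{Tp}
T_p|_L\cong\oh_L(-1)^{\oplus(N-2)}.
\end{equation}

Let $E$ be a uniform bundle on $X$. We twist it so that its splitting type consists of $k\geq1$ zeros and $m\geq0$ negative entries. By base change, $G_1=q_*p^*E$ is a vector bundle of rank $k$, and there is an exact sequence of vector bundles
\begin{equation}\label{HN}
0\to E_1=q^*G_1\to p^*E\to E_2\to0,
\end{equation}
in which $E_2|_L$ is the sum of the negative summands of $E|_L$. For $x\in X$, it defines a morphism
\[\psi_x:p^{-1}(x)\to Gr(k,E_x),\qquad y\mapsto E_{1,y},\]
under which $U$ and $Q$ pull back to the restrictions of $E_1$ and $E_2$.

\medskip
In Subsections 3.1--3.3 we make the following assumption, and we deduce that $n\leq2$:
\begin{equation}\label{hyp}
N=2n+1,\qquad k+m\leq2n,\qquad \psi_x\text{ is non-constant for some }x\in X.\tag{H}
\end{equation}
We fix such a point $x$. Then $m\geq1$, and Proposition \ref{cover} applies to $\psi_x$. In particular $k+m=2n$.

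\subsection{The splitting type}
\begin{proposition}\label{type}
Under \eqref{hyp}, all negative entries of the splitting type are $-1$. Hence $E_2\cong q^*G_2\otimes p^*\oh_X(-1)$ for a vector bundle $G_2$ on $\cM$.
\end{proposition}
\begin{proof}
A local section $s$ of $p^*E$ can be differentiated along a vector $\xi$ tangent to a fiber of $p$. By the Leibniz rule, this gives a homomorphism of vector bundles on $\cU$, the second fundamental form
\[\sigma:T_p\otimes E_1\to E_2,\qquad \xi\otimes s\mapsto \xi(s)\bmod E_1.\]
By Proposition \ref{cover}, the projection from the total space of $E_1|_{p^{-1}(x)}$ to $E_x$ is surjective. By Sard's theorem, its differential is surjective at some point $(y,w)$. If $s$ is a local section of $E_1$ with $s(y)=w$, the image of this differential is $E_{1,y}+\{\xi(s)\mid\xi\in T_{p,y}\}$. Therefore $\sigma$ is surjective at $y$.

Let $L$ be the fiber of $q$ through $y$. By \eqref{Tp}, $(T_p\otimes E_1)|_L$ is a sum of copies of $\oh_L(-1)$, so it has no non-zero map to $\oh_L(d)$ for $d\leq-2$. Thus $E_2|_L$ has no summand of degree at most $-2$. By uniformity, $E_2\otimes p^*\oh_X(1)$ is trivial on every fiber of $q$, so it is pulled back from $\cM$.
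\end{proof}

\subsection{The equation of Chern polynomials}
Put $X_1=-c_1(\cV_1)$, $X_2=-c_1(\cV_2/\cV_1)$ and
\[R(X_1,X_2)=X_1^{2n}+X_1^{2n-2}X_2^2+\cdots+X_1^2X_2^{2n-2}+X_2^{2n}.\]
We recall the well-known description of the cohomology of $\cU$.

\begin{lemma}\label{ring}
For $N=2n+1$, we have $H^\bullet(\cU)=\C[X_1,X_2]/(R,X_1^{2n+2})$. Classes pulled back from $X$ are polynomials in $X_1$, and classes pulled back from $\cM$ are represented by symmetric polynomials in $X_1,X_2$.
\end{lemma}
\begin{proof}
The class $X_1$ is the pullback of the hyperplane class of $X$, and $X_2$ restricts to the hyperplane class on the fibers of $p$. By the Leray--Hirsch theorem, the monomials $X_1^iX_2^j$ with $i\leq2n+1$ and $j\leq2n-1$ form a basis. The bundle $\cV_2^\perp/\cV_2$ has rank $2n-1$ and total Chern class $(1-X_1^2)^{-1}(1-X_2^2)^{-1}$, so $R=c_{2n}(\cV_2^\perp/\cV_2)=0$. This gives the presentation.

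Every polynomial can be written as $f_0+X_1f_1$ with $f_0,f_1$ symmetric. Being polynomials in the Chern classes of $\cV_2$, both $f_0$ and $f_1$ come from $\cM$. Since $H^\bullet(\cU)=q^*H^\bullet(\cM)\oplus X_1q^*H^\bullet(\cM)$, a class $f_0+X_1f_1$ which comes from $\cM$ equals $f_0$.
\end{proof}

The Chern polynomial of a bundle $F$ of rank $r$ is $\sum_i(-1)^ic_i(F)T^{r-i}$. We represent the Chern polynomials of $p^*E$, $q^*G_1$ and $q^*G_2$ by homogeneous polynomials $P(T,X_1)$, $S_1(T,X_1,X_2)$ and $S_2(T,X_1,X_2)$, with $S_1$ and $S_2$ symmetric in $X_1,X_2$. Since $E$ has degree $-m$ on lines,
\begin{equation}\label{P}
P(T,X_1)\equiv T^{2n}+mX_1T^{2n-1}\pmod{X_1^2}.
\end{equation}
By Lemma \ref{ring}, the only relations of degree at most $2n$ are the scalar multiples of $R$. So Whitney's formula for \eqref{HN} gives an identity of polynomials
\begin{equation}\label{star}
S_1(T,X_1,X_2)\,S_2(T+X_1,X_1,X_2)=P(T,X_1)-aR(X_1,X_2)\tag{$*$}
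\end{equation}
with $a\in\C$. Up to sign, the top Chern classes of $E_1$ and $E_2$ on $p^{-1}(x)$ are $S_1(0,0,1)H^k$ and $S_2(0,0,1)H^m$. They are non-zero by Proposition \ref{cover}, so
\[a=-S_1(0,0,1)\,S_2(0,0,1)\neq0.\]

\subsection{The equation to first order}
\begin{proposition}\label{circles}
Under \eqref{hyp}, we have $n\leq2$.
\end{proposition}
\begin{proof}
By symmetry, there are polynomials $g,g_1,h,h_1\in\C[T]$ such that, modulo $z^2$,
\begin{align*}
S_1(T,z,1)=S_1(T,1,z)&\equiv g(T)+zg_1(T),\\
S_2(T,z,1)=S_2(T,1,z)&\equiv h(T)+zh_1(T).
\end{align*}
Also $R(z,1)=R(1,z)\equiv1$. Put $(X_1,X_2)=(z,1)$ in \eqref{star}. By \eqref{P}, the coefficients of $1$ and $z$ give
\begin{align}
gh&=T^{2n}-a,\label{e0}\\
g_1h+g\,(h_1+h')&=mT^{2n-1}.\label{e1}
\end{align}
Subtracting the derivative of \eqref{e0} from \eqref{e1}, we get
\begin{equation}\label{e2}
(g_1-g')\,h+gh_1=-kT^{2n-1}.
\end{equation}
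Now put $(X_1,X_2)=(1,z)$ in \eqref{star}. The coefficient of $z$ gives
\begin{equation}\label{e3}
g_1(T)\,h(T+1)+g(T)\,h_1(T+1)=0.
\end{equation}

By \eqref{e0}, all roots of $g$ and $h$ have absolute value $\rho=|a|^{1/2n}>0$. If $g(\lambda)=0$, then $g_1(\lambda)\neq0$ by \eqref{e1}, and so $h(\lambda+1)=0$ by \eqref{e3}. Conversely, if $h(\lambda+1)=0$, then $h_1(\lambda+1)\neq0$ by \eqref{e2}, and so $g(\lambda)=0$ by \eqref{e3}. Thus the roots of $h$ are exactly the roots of $g$ translated by $1$.

It follows that every root $\lambda$ of $g$ lies on both circles $|\lambda|=\rho$ and $|\lambda+1|=\rho$. Hence $g$ has at most two distinct roots, and so does $h$. Their product $T^{2n}-a$ has $2n$ distinct roots, so $2n\leq4$.
\end{proof}

\subsection{Proof of the Main Theorem}
\begin{theorem}\label{main}
Let $n\geq3$, and let $X$ be $\Q^{2n+1}$ or $\Q^{2n+2}$. Then any uniform bundle $E$ of rank at most $2n$ on $X$ splits. Moreover, $\mu(\Q^{2n+1})=2n$.
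\end{theorem}
\begin{proof}
We claim that every $\psi_x$ is constant. For $X=\Q^{2n+1}$, this is Proposition \ref{circles}. For $X=\Q^{2n+2}$, apply that case to the restriction of $E$ to a smooth hyperplane section through $x$. It shows that $\psi_x$ contracts a subvariety $\Q^{2n-1}$ of $p^{-1}(x)\cong\Q^{2n}$. Since $\Q^{2n}$ has Picard number one, $\psi_x$ is constant.

So the morphism $\cU\to Gr(k,E)$ defined by $E_1$ factors through $p$, that is, $E_1=p^*F$ for a subbundle $F\subseteq E$. The bundle $F$ is trivial on every line of $X$, and is therefore trivial \cite[Proposition 1.2]{AW}. The quotient $E/F$ is uniform of smaller rank (possibly zero), and splits by induction on the rank. Since $H^1(X,\oh_X(t))=0$ for all $t$, we get $E\cong F\oplus E/F$. Hence $E$ splits.

Finally, $\Omega_X$ is uniform, because $SO(V)$ acts transitively on the lines of $X$. It is unsplit, because $H^1(X,\Omega_X)\neq0$. So $\mu(X)<\dim X$, and in particular $\mu(\Q^{2n+1})=2n$.
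\end{proof}

\begin{remark}
The bound in Proposition \ref{circles} is attained by the spinor bundle on $\Q^5$, which is unsplit of type $(0,0,-1,-1)$. In this case \eqref{e0} reads $(T^2+T+\frac12)(T^2-T+\frac12)=T^4+\frac14$.
\end{remark}

\section{Uniform bundles of rank $2n+1$ on $\Q^{2n+2}$}
For $X=\Q^{2n+2}$, the cohomology of $\cU$ has one more generator. Changing its sign plays the role that differentiation played above. We use Borel's presentation \cite{Bor}, in the form given in \cite[Lemma 2.2]{FLL24}:
\begin{itemize}
\item $H^\bullet(\cU)$ is generated by $X_1$, $X_2$ and a class $\eta$ of degree $n$, a scalar multiple of the Euler class of $\cV_2^\perp/\cV_2$. In degrees at most $2n+1$, the relations are generated by $X_1X_2\eta$ and $\eta^2-R$.
\item Classes pulled back from $X$ are polynomials in $X_1$ and $X_2\eta$. Classes pulled back from $\cM$ are represented by polynomials in $X_1,X_2,\eta$ which are symmetric in $X_1,X_2$.
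\end{itemize}

\begin{theorem}\label{even}
For $n\geq3$, any uniform bundle $E$ of rank $2n+1$ on $\Q^{2n+2}$ splits. Consequently $\mu(\Q^N)=N-1$ for all $N\geq7$.
\end{theorem}
\begin{proof}
After a twist, let $0=d_1>\cdots>d_s$ be the distinct entries of the splitting type. Iterating the construction of \eqref{HN} gives the relative Harder--Narasimhan filtration of $p^*E$, with quotients $q^*G_i\otimes p^*\oh_X(d_i)$. Represent the Chern polynomials of $p^*E$ and $q^*G_i$ by homogeneous polynomials $P$ and $S_i$ of the forms just described. Then
\[\prod_iS_i(T-d_iX_1,X_1,X_2,\eta)\equiv P(T,X_1,X_2\eta)\pmod{X_1X_2\eta,\ \eta^2-R}.\]
Both relations vanish at the points $(X_1,X_2,\eta)=(0,1,\pm1)$ and $(1,0,\pm1)$. Put $g_i^\pm(T)=S_i(T,0,1,\pm1)=S_i(T,1,0,\pm1)$. Since $X_2\eta$ has degree $n+1$, evaluation at these points gives, for some $b\in\C$,
\begin{equation}\label{pm}
\prod_ig_i^\pm(T)=T^{2n+1}\pm bT^n,\qquad\prod_ig_i^+(T-d_i)=\prod_ig_i^-(T-d_i).
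\end{equation}

Suppose that $b\neq0$. By the second identity, the polynomials $T^{2n+1}+bT^n$ and $T^{2n+1}-bT^n$ have the same number of roots, with multiplicity, in each coset of $\mathbb{Z}$ in $\C$. The same then holds for $T^{n+1}+b$ and $T^{n+1}-b$. So each root $\lambda$ of $T^{2n+2}-b^2$ differs from another root by a non-zero integer. The latter has the same absolute value and imaginary part as $\lambda$, so it is $-\bar\lambda$. Thus $2\operatorname{Re}\lambda$ is a non-zero integer for every root $\lambda$. With $\zeta=\exp\frac{\pi\sqrt{-1}}{n+1}$, the numbers $\zeta^{\pm1}\lambda$ are roots too. Hence the algebraic integer
\[2\cos\frac{\pi}{n+1}=\zeta+\zeta^{-1}=\frac{\operatorname{Re}(\zeta\lambda)+\operatorname{Re}(\zeta^{-1}\lambda)}{\operatorname{Re}\lambda}\]
is rational. This is impossible, as it lies strictly between $1$ and $2$ for $n\geq3$.

So $b=0$, and $g_1^+$ is a power of $T$ by \eqref{pm}. The class $c_1(E_1)$ is a multiple of $X_1+X_2$, and it must therefore vanish. Hence every $\psi_x$ is constant. As in the proof of Theorem \ref{main}, $E$ has a non-zero trivial subbundle with uniform quotient. The quotient splits by that theorem, and then so does $E$. The last assertion follows from Theorem \ref{main} and the bound $\mu(X)<\dim X$.
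\end{proof}

\end{document}
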